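\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Trace forms of torsors of odd order]{Trace Forms of Torsors of Odd Order and the Exponent of their Class Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
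Let $\cG=\Spec(A)$ be a finite flat group scheme of odd order over the integers of a number field $K$ which is not totally real, and let $G$ be its group of geometric points. We prove that two orthogonal sums of trace forms of $\cG$-torsors are equivariantly isometric if and only if they are isomorphic as modules over the dual Hopf algebra $A^D$. We also prove that the class of a torsor in $\Cl(A^D)$ is killed by the number $w(G)$ of roots of unity of odd order in the character field of $G$, and hence by the exponent of $G$. Thus $w(G)$ copies of the trace form of any torsor are isometric to $w(G)$ copies of the unit form. This sharpens and extends theorems of Cassou-Nogu\`es and Taylor.

The bound $w(G)$ is attained for every $p$-group of class at most two, and no bound depending only on the exponent of $G^{ab}$ exists. The Hopf orders used to show this also disprove the conjecture that all local Hopf orders have the Swan property.
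\end{abstract}
\maketitle

\section{Introduction}

\subsection{Notation}
Let $K$ be a number field with ring of integers $R$, and let $\cG=\Spec(A)$ be a finite flat group scheme over $R$ of order $n$. We put $G=\cG(K^c)$, where $K^c$ is an algebraic closure of $K$, and we write $\Lambda=A^D$ for the dual Hopf algebra. We call $\cG$ \emph{generically constant} if $G=\cG(K)$; then $\Lambda$ is a Hopf order in $K[G]$. This is assumed only where it is stated.

Let $\mathrm{PH}(A)$ be the set of isomorphism classes of algebras $B$ of $\cG$-torsors. Each $B$ is a locally free $\Lambda$-module of rank one, and its class invariant is
$$\psi(B)=[B][A]^{-1}\in\Cl(\Lambda).$$
The trace gives a symmetric form $Tr_B$ on $B$. Isometries, denoted by $\simeq$, are always $\Lambda$-linear. In \cite{CT} the trace forms are divided by a scalar which depends only on $A$, and whose existence is a standing hypothesis there. Scaling has no effect on isometries, so we use $Tr_B$ itself and do not need that hypothesis.

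For a finite group $H$ of odd order, $e(H)$ is its exponent and $\Q(H)$ is the field generated by the values of its complex characters. We let $w(H)$ be the number of roots of unity of odd order in $\Q(H)$. Then
$$e(H^{ab})\mid w(H)\mid e(H).$$
For instance, the non-abelian group of order $21$ has $e=21$ and $w=3$.

\subsection{Results}
We first recall what is known. Over a field, Galois extensions of odd degree have self-dual normal bases, by Bayer-Fluckiger and Lenstra \cite{BL}. Over $R$, when $\cG$ is constant, a result of Chinburg, Pappas and Taylor says that $\psi(B)$ is killed by $e(G^{ab})$ (see \cite[Theorem 1.6]{CT}). For general Hopf orders, the closest work is that of Cassou-Nogu\`es and Taylor. They attach to $B$ a unitary class $\phi(B)$ lying above $\psi(B)$ and prove the following.

\begin{thm}[{\cite[Theorems 1.8--1.12]{CT}}]\label{old}
Let $\cG$ be generically constant of odd order and satisfy the standing hypothesis of \cite{CT}. If $G$ is abelian, then $(B,Tr_B)\simeq(A,Tr_A)$ exactly when $B$ is free. If $K$ is not totally real, then $(B,Tr_B)^{\perp k}\simeq(A,Tr_A)^{\perp k}$ in the following cases:
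\begin{enumerate}
\item $\phi(B)=1$ and $k=1$, or $\phi(B)^m=1$ and $k=2m$;
\item $\psi(B)^m=1$ and $k=4m$;
\item $G$ is abelian and $k=2e(G)$;
\item $\cG$ is constant, $K/\Q$ is unramified at the primes dividing $n$, and $k=2e(G^{ab})$.
\end{enumerate}
\end{thm}

Our first theorem replaces (1) and (2) by a necessary and sufficient condition.

\begin{thm}\label{A}
Suppose that $n$ is odd and that $K$ is not totally real. For $m\geq1$ and $B_1,\dots,B_m,B'_1,\dots,B'_m\in\mathrm{PH}(A)$, the following are equivalent:
\begin{enumerate}
\item $(B_1,Tr_{B_1})\perp\dots\perp(B_m,Tr_{B_m})\simeq(B'_1,Tr_{B'_1})\perp\dots\perp(B'_m,Tr_{B'_m})$;
\item $B_1\oplus\dots\oplus B_m$ and $B'_1\oplus\dots\oplus B'_m$ are isomorphic $\Lambda$-modules;
\item $\psi(B_1)\cdots\psi(B_m)=\psi(B'_1)\cdots\psi(B'_m)$.
\end{enumerate}
\end{thm}

It remains to bound the order of $\psi(B)$. In Theorem \ref{old} a bound is available when $G$ is abelian or $\cG$ is constant. The next theorem needs neither assumption.

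\begin{thm}\label{B}
Suppose that $n$ is odd. Let $K$ be any number field and let $B\in\mathrm{PH}(A)$.
\begin{enumerate}
\item We have $\psi(B)^{w(G)}=1$. In particular $\psi(B)^{e(G)}=1$.
\item Suppose that $\cG$ is generically constant, and let $G^0_\p$ be the kernel of $G=\cG(R)\to\cG(R/\p)$. If $m$ is divisible by $e(G^{ab})$ and by $w(G^0_\p)$ for all maximal ideals $\p$, then $\psi(B)^m=1$.
\end{enumerate}
\end{thm}

When $\cG$ is constant, all the groups $G^0_\p$ are trivial and (2) gives back the result of Chinburg, Pappas and Taylor for groups of odd order. The two theorems together give:

\begin{cor}\label{C}
Suppose that $n$ is odd and that $K$ is not totally real. Then
$$(B,Tr_B)^{\perp m}\simeq(A,Tr_A)^{\perp m}\iff\psi(B)^m=1.$$
This holds for $m=w(G)$ and for $m=e(G)$, whatever $\cG$ and $B$ may be. If $\cG$ is constant, it holds for $m=e(G^{ab})$, with no condition on the ramification of $K/\Q$.
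\end{cor}

Cases (3) and (4) of Theorem \ref{old} suggest that $e(G^{ab})$ might always suffice. This is false.

\begin{thm}\label{D}
Let $p$ be an odd prime, $G$ a finite $p$-group, $M$ an abelian normal subgroup of $G$, and $\omega$ a $G$-invariant character of $M$ of order $N$. There exist a CM field $K$, a Hopf order $A^D$ in $K[G]$ satisfying the standing hypothesis of \cite{CT}, and $B\in\mathrm{PH}(A)$, such that $N$ divides the order of $\psi(B)$. In particular:
\begin{enumerate}
\item if $G$ has class at most two, then $\psi(B)$ can have order exactly $w(G)$;
\item for every $k\ge1$ there are examples where $e(G^{ab})=p$ and $p^k$ divides the order of $\psi(B)$.
\end{enumerate}
\end{thm}

We do not determine the best exponent for every individual group $G$.

Neither hypothesis of Theorem \ref{A} can be dropped. For the parity of $n$, see Example \ref{even}. Over a totally real field, taking multiples never helps:

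\begin{thm}\label{E}
Suppose that $K$ is totally real and that $\cG$ is generically constant of odd order. For $B,B'\in\mathrm{PH}(A)$ and $m\geq1$,
$$(B,Tr_B)^{\perp m}\simeq(B',Tr_{B'})^{\perp m}\iff(B,Tr_B)\simeq(B',Tr_{B'}).$$
If $G$ is abelian, this happens exactly when $\psi(B)=\psi(B')$. If $\cG$ is constant, it happens exactly when $B$ and $B'$ are isomorphic torsors.
\end{thm}

The last assertion is in the spirit of Brinkhuis's work \cite{Br} on unramified abelian extensions. As a by-product of Theorem \ref{D}, we give in Proposition \ref{swan} a counterexample to \cite[Conjecture 1.14]{CT} on Grothendieck groups of Hopf orders.

\subsection{Methods}
The proof of Theorem \ref{A} follows the plan of \cite{CT}: local isometry, unitary determinants, a unitary classgroup whose map to $\Cl(\Lambda)$ has kernel killed by $2$, and strong approximation. The additional fact is that the unitary class of a torsor has odd order. We prove the statements on determinants that we need directly, without the modular representation theory of \cite{CT}.

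For Theorem \ref{B} one would like a fixed point theorem for $\Det(\Lambda_\p^\times)$, like Taylor's theorem for group rings \cite{T}. In its place we use the elements $r^{\otimes k}\Delta_k(r)^{-1}$, where $r$ is a local resolvent and $\Delta_k$ is the iterated comultiplication. They are defined over the base ring, and so give automorphisms of projective $\Lambda_\p$-modules. We compute their determinants on cyclic powers. Cyclic power operations go back to Atiyah and Kervaire. K\"ock \cite{Ko1,Ko2} developed them for projective modules over group rings, and Pappas \cite{Pa} used them, with a varying auxiliary prime, to study the Galois structure of covers of schemes. We borrow both of these ideas.

\subsection{Structure of the paper}
Section 2 sets up resolvents and classgroups. Section 3 contains the local results behind Theorem \ref{B}, and Section 4 deals with unitary determinants. Theorems \ref{A}, \ref{B} and \ref{E} are proved in Section 5. Theorem \ref{D} and the counterexample to the conjecture are in Section 6. Except in Example \ref{even}, $n$ is odd from now on.

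\section{Basic notions and preliminary results}

In Sections 2.1 and 2.2, $K$ is a number field or a finite extension of $\Q_p$, and $R$ is its ring of integers. We write $R^c$ for the integral closure of $R$ in $K^c$, and we put $\Omega=\Gal(K^c/K)$ and $\Lambda^c=\Lambda\otimes_RR^c$.

\subsection{Hopf algebras and determinants}
We have $\Lambda\otimes_RK^c=K^c[G]$ and $G\subset\Lambda^{c\times}$. The group $\Omega$ acts on $\Lambda\otimes_R K^c$ through $K^c$, and it preserves $G$. The comultiplication, the counit and the antipode are given on $G$ by $\Delta(g)=g\otimes g$, $\varepsilon(g)=1$ and $\bar g=g^{-1}$.

Let $l\in A_K$ be the characteristic function of the identity of $G$, viewed also as a linear form on $K^c[G]$. The integrals of $A$ are $I(A)=\mathfrak d\,l$ for a non-zero ideal $\mathfrak d$ of $R$, and $A=\Lambda I(A)$ by \cite[Section 3]{Ch}. If $\mathfrak d=\lambda R$, this says that the symmetric form
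\begin{equation}\label{kappa}
\kappa(u,v)=\lambda\, l(\bar uv)
\end{equation}
is unimodular on $\Lambda$. It satisfies $\kappa(yu,v)=\kappa(u,\bar yv)$.

Let $Z$ be the centre of $\Lambda_K$. We identify $Z\otimes K^c$ with the $K^c$-valued functions on the irreducible characters $\chi$ of $G$, so that $\bar t(\chi)=t(\bar\chi)$. If $V_\chi$ affords $\chi$ and $y\in GL_m(K^c[G])$, we put $\Det(y)(\chi)=\det(y\mid V_\chi^m)$. The map $\Det$ is $\Omega$-equivariant, and $\Det(\bar y)=\overline{\Det(y)}$ for $y\in K^c[G]^\times$.

If $R$ is local then $\Lambda$ is semilocal, and row reduction gives $\Det(GL_m(\Lambda))=\Det(\Lambda^\times)$. Hence, if $F$ is an automorphism of a finitely generated projective right $\Lambda$-module $Q$, then
\begin{equation}\label{K1}
\bigl(\chi\mapsto\det(F\mid Q\otimes_\Lambda V_\chi)\bigr)\in\Det(\Lambda^\times).
\end{equation}

\subsection{Resolvents}
Let $X=\Spec(B)$ be a right $\cG$-torsor. Fix $x\in X(K^c)=X(R^c)$, and define a cocycle $\rho:\Omega\to G$ by $\sigma(x)=x\rho(\sigma)$. Put
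$$P_B=\{y\in\Lambda^c\mid\sigma(y)=y\rho(\sigma)\text{ for all }\sigma\in\Omega\},\qquad h(y,y')=y\,\overline{y'}.$$
Then $P_B$ is a left $\Lambda$-module and $h$ is a hermitian form on it with values in $\Lambda$. For $B=A$ and $x=1$ we get the unit form on $\Lambda$.

\begin{lem}\label{res}
The map $b\mapsto\mathbf r(b)=\sum_{g\in G}b(xg)g^{-1}$ is a $\Lambda$-isomorphism $B\to\mathfrak dP_B$, and
$$\mathbf r(b)\overline{\mathbf r(b')}=\sum_{g\in G}Tr(b\cdot gb')\,g.$$
Consequently, two orthogonal sums of forms $(B,Tr_B)$ are isometric if and only if the corresponding sums of forms $(P_B,h)$ are isometric.
\end{lem}

\begin{proof}
The action on $B\otimes K^c$ is $(gb)(x')=b(x'g)$. The formula, and the $G$-linearity of $\mathbf r$, follow by a change of variables. In the same way, $\mathbf r:B\otimes K^c\to K^c[G]$ turns the action of $\sigma$ into $y\mapsto\sigma(y)\rho(\sigma)^{-1}$. The point $x$ identifies $B\otimes R^c$ with $A\otimes R^c=\mathfrak d\Lambda^c l$, and $\mathbf r(l)=1$. So $\mathbf r(B\otimes R^c)=\mathfrak d\Lambda^c$, and taking $\Omega$-invariants gives $\mathbf r(B)=\mathfrak dP_B$. By the formula, a $\Lambda$-linear map preserves the trace forms exactly when it preserves $h$.
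\end{proof}

\begin{definition}
A \emph{generic resolvent} of $B$ is an element $r\in K^c[G]^\times$ with $\sigma(r)=r\rho(\sigma)$ for all $\sigma\in\Omega$. If $R$ is local, a \emph{resolvent} of $B$ is such an element lying in $\Lambda^{c\times}$. In both cases we call $r$ \emph{unitary} if $r\bar r=1$ and $\varepsilon(r)=1$.
\end{definition}

We have $P_B\otimes R^c=\Lambda^c$. By the Krull--Schmidt theorem, $P_B\otimes K$ is therefore free of rank one over $\Lambda_K$, and $P_B$ is free of rank one over $\Lambda$ when $R$ is local. Their bases are precisely the generic resolvents and the resolvents. In particular these exist, and two resolvents differ on the left by an element of $\Lambda^\times$.

\subsection{The locally free classgroup}
Now let $K$ be a number field, with ring of finite ad\`eles $\mathbb A$. The degrees $\chi(1)$ are odd, so $\Det(\Lambda_K^\times)=Z^\times$ by the Hasse--Schilling--Maass theorem. The id\`elic description of the classgroup \cite[\S49]{CR} thus reads
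\begin{equation}\label{cl}
\Cl(\Lambda)=\frac{(Z\otimes_K\mathbb A)^\times}{Z^\times\cdot\prod_\p\Det(\Lambda_\p^\times)}.
\end{equation}
A lattice in $\Lambda_K^m$ with completions $\Lambda_\p^m\theta_\p$ has class represented by $(\Det(\theta_\p))_\p$.

Fix embeddings $K^c\to K_\p^c$. Let $r_0$ be a generic resolvent of $B$, and let $r_\p$ be a resolvent of $B_\p$ for each $\p$. Right multiplication by $r_0^{-1}$ identifies $P_B$ with the lattice in $\Lambda_K$ whose completions are $\Lambda_\p\theta_\p$, where
\begin{equation}\label{theta}
\theta_\p=r_\p r_0^{-1}\in\Lambda_{K_\p}^\times .
\end{equation}
Since $B\cong\mathfrak dP_B$ and $A\cong\mathfrak d\Lambda$, the class $\psi(B)$ is represented by $(\Det(\theta_\p))_\p$.

\section{The local case}

In this section $K$ is a finite extension of $\Q_p$, and $r$ is a resolvent of a $\cG$-torsor $X=\Spec(B)$ over $R$.

\subsection{Powers of resolvents}
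\begin{thm}\label{loc}
We have $\Det(r)^{w(G)}\in\Det(\Lambda^\times)$.
\end{thm}

Let $\Delta_k:\Lambda\to\Lambda^{\otimes k}$ be the iterated comultiplication, and put
$$F_k=r^{\otimes k}\,\Delta_k(r)^{-1}.$$
Because $\Delta_k(\rho(\sigma))=\rho(\sigma)^{\otimes k}$, the element $F_k$ is fixed by $\Omega$. Hence $F_k\in(\Lambda^{\otimes k})^\times$.

\begin{lem}\label{n}
Make $\Lambda\otimes\Lambda$ a right $\Lambda$-module through the second factor. Left multiplication by $F_2$ on this module has determinant $\Det(r)^n$. In particular $\Det(r)^n\in\Det(\Lambda^\times)$.
\end{lem}

\begin{proof}
Let $\delta$ be the determinant of $r$ on the regular representation. On $K^c[G]\otimes V_\chi$, the element $r\otimes r$ has determinant $\delta^{\chi(1)}\Det(r)(\chi)^n$. With the diagonal action, this space is a sum of $\chi(1)$ copies of the regular representation. So $\Delta(r)$ has determinant $\delta^{\chi(1)}$ on it. Now apply (\ref{K1}).
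\end{proof}

\begin{prop}\label{ell}
Let $\ell\nmid 2np$ be a prime such that $\chi(g^\ell)=\chi(g)$ for all $\chi$ and all $g\in G$. Then $\Det(r)^{\ell-1}\in\Det(\Lambda^\times)$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $Q=\Lambda^{\otimes\ell}$, viewed as a right $\Lambda$-module through $\Delta_\ell$. It is free, as is any diagonal tensor product of an $R$-free module with a free module over a Hopf algebra. Index the tensor factors by $\Z/\ell\Z$. They are permuted by the affine group $C\rtimes\Gamma$, where $C=\langle c\rangle$ is the group of translations and $\Gamma=(\Z/\ell\Z)^\times$. Since $\Lambda$ is cocommutative, this action commutes with the right action of $\Lambda$. It also commutes with left multiplication by any symmetric tensor, such as $r^{\otimes\ell}$, $\Delta_\ell(r)$ or $F_\ell$.

As $\ell\in R^\times$, we have $Q=Q_0\oplus Q'$, where $Q_0=Q^C$ and $Q'$ is a module over
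$$\mathcal O=R[C]/(1+c+\dots+c^{\ell-1}).$$
The ring $\mathcal O$ is a Galois \'etale $R$-algebra with group $\Gamma$, and $\Gamma$ acts semilinearly on $Q'$. By Galois descent, $Q'=\mathcal O\otimes_RQ_1$ with $Q_1=(Q')^\Gamma$. So $Q_0$ and $Q_1$ are projective right $\Lambda$-modules, on which $F_\ell$ acts by automorphisms.

Fix $\chi$, and put $W=Q\otimes_\Lambda V_\chi$ and $W_i=Q_i\otimes_\Lambda V_\chi$. The trace of $c$ on $\mathcal O$ is $-1$. Hence, for every symmetric tensor $y\in K^c[G]^{\otimes\ell}$,
\begin{equation}\label{t1}
\tr(y\mid W_0)-\tr(y\mid W_1)=\tr(yc\mid W).
\end{equation}

\textbf{Step 2.} Let $\mu:K^c[G]^{\otimes\ell}\to K^c[G]$ be the multiplication map. We claim that, for every tensor $y$,
\begin{equation}\label{t2}
\tr(yc\mid W)=\chi(\mu(y)).
\end{equation}
By linearity we may take $y=g_1\otimes\dots\otimes g_\ell$. Here $c$ acts on $q=(q_i)\in G^\ell$ by $c(q)_i=q_{i+1}$. The space $W$ is the space of $G$-coinvariants of $K^c[G^\ell]\otimes V_\chi$. Averaging over $G$ gives
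$$\tr(yc\mid W)=\frac1n\sum_{t\in G}\chi(t)\cdot\#\{q\in G^\ell\mid g_iq_{i+1}=q_it\text{ for all }i\}.$$
A solution $q$ is determined by $q_1$, and the only condition on $q_1$ is $t^\ell=q_1^{-1}g_1\cdots g_\ell\,q_1$. As $\ell\nmid n$, each of the $n$ values of $q_1$ satisfies this for exactly one $t$. For that $t$ we have $\chi(t)=\chi(t^\ell)=\chi(g_1\cdots g_\ell)$. This proves (\ref{t2}).

\textbf{Step 3.} Apply (\ref{t1}) and (\ref{t2}) to the powers of $y=r^{\otimes\ell}$. We get
$$\tr(y^j\mid W_0)=\tr(y^j\mid W_1)+\tr(r^{\ell j}\mid V_\chi)\qquad\text{for all }j\geq1 .$$
In characteristic zero, power sums determine a multiset of non-zero eigenvalues. Therefore
$$\det(r^{\otimes\ell}\mid W_0)/\det(r^{\otimes\ell}\mid W_1)=\Det(r)(\chi)^\ell.$$
Next, $\mu\Delta_\ell(g)=g^\ell$ for $g\in G$, so $\chi\circ\mu\circ\Delta_\ell=\chi$. The same argument applied to $y=\Delta_\ell(r)$ then gives
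$$\det(\Delta_\ell(r)\mid W_0)/\det(\Delta_\ell(r)\mid W_1)=\Det(r)(\chi).$$
Dividing, we obtain $\Det(r)(\chi)^{\ell-1}=\det(F_\ell\mid W_0)/\det(F_\ell\mid W_1)$. We conclude by (\ref{K1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
The integers $m$ with $\Det(r)^m\in\Det(\Lambda^\times)$ form a subgroup $d\Z$, and $d\mid n$ by Lemma \ref{n}. Let $\zeta_n$ be a primitive $n$-th root of unity. By Dirichlet's theorem, any element of $\Gal(\Q(\zeta_n)/\Q(G))$ has the form $\zeta_n\mapsto\zeta_n^\ell$ for a prime $\ell\nmid2np$. Such a prime satisfies the hypothesis of Proposition \ref{ell}, so $\ell\equiv1\pmod d$. Thus $\Q(G)$ contains the $d$-th roots of unity. As $d$ is odd, $d\mid w(G)$.
\end{proof}

\subsection{The generically constant case}
We shall use Taylor's fixed point theorem \cite[Chapter 8]{T}. It states that if $L\supset K_0$ are finite unramified extensions of $\Q_p$, then
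$$\Det(O_L[G]^\times)^{\Gal(L/K_0)}=\Det(O_{K_0}[G]^\times),$$
where the Galois group acts on the coefficients in $O_L[G]$.

\begin{thm}\label{loc2}
Suppose that $\cG$ is generically constant. Let $\cG^0$ be its identity component and let $G^0=\cG^0(R)$. If $e(G^{ab})$ and $w(G^0)$ divide $m$, then $\Det(r)^m\in\Det(\Lambda^\times)$.
\end{thm}

\begin{proof}
It suffices to treat one resolvent, which we construct as a product. Here $\rho$ is a homomorphism. It is unramified modulo $G^0$, because $X/\cG^0$ is \'etale over $R$. By lifting the image of Frobenius, we find an unramified homomorphism $\rho_0:\Omega\to G$ congruent to $\rho$ modulo $G^0$.

Let $K_0$ be the maximal unramified extension of $\Q_p$ in $K$. It has the same residue field as $K$, so $\rho_0$ comes from a torsor under the constant group $G$ over $O_{K_0}$. A resolvent $s$ of that torsor lies in $O_L[G]^\times$ for a finite unramified extension $L/K_0$, and $\sigma(s)=s\rho_0(\sigma)$. As $e(G^{ab})\mid m$, the function $\Det(s)^m$ is fixed by $\Gal(L/K_0)$. Taylor's theorem gives
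\begin{equation}\label{s}
\Det(s)^m\in\Det(O_{K_0}[G]^\times)\subset\Det(\Lambda^\times).
\end{equation}

Let $R'/R$ be a finite unramified extension which splits $\rho_0$. The fibre $Y$ of $X_{R'}\to(X/\cG^0)_{R'}$ through $x$ is a $\cG^0$-torsor over $R'$. The rules
$$\sigma*g=\rho_0(\sigma)\sigma(g)\rho_0(\sigma)^{-1},\qquad\sigma*y=\sigma(y)\rho_0(\sigma)^{-1}$$
are compatible descent data on $\cG^0_{R'}$ and on $Y$. They define a finite flat group scheme $\mathcal H$ over $R$, with $\mathcal H(K^c)=G^0$, and an $\mathcal H$-torsor with cocycle $\sigma\mapsto\rho(\sigma)\rho_0(\sigma)^{-1}$. The dual Hopf algebra $\Lambda_{\mathcal H}$ of $\mathcal H$ is a subring of $\Lambda^c$, and its elements satisfy $\rho_0(\sigma)\sigma(u)=u\rho_0(\sigma)$.

Let $r_1\in\Lambda^{c\times}$ be a resolvent of this $\mathcal H$-torsor. Its defining equation reads $\rho_0(\sigma)\sigma(r_1)=r_1\rho(\sigma)$. Hence $sr_1$ is a resolvent of $X$. Now apply Theorem \ref{loc} to $\mathcal H$, and evaluate on the restrictions to $G^0$ of the characters of $G$. We obtain $u\in\Lambda_{\mathcal H}^\times$ with
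$$\Det(r_1)^m=\Det(u)=\Det(sus^{-1}).$$
The element $sus^{-1}$ is fixed by $\Omega$, so it lies in $\Lambda^\times$. Together with (\ref{s}), this shows that $\Det(sr_1)^m\in\Det(\Lambda^\times)$.
\end{proof}

\section{Unitary determinants}

In this section $K$ is again a number field.

\subsection{The unitary groups}
Let $U_m$ be the $R$-group scheme whose points in an $R$-algebra $R'$ are the $u\in GL_m(\Lambda\otimes R')$ with $u\cdot{}^t\bar u=1$ and $\varepsilon(u)=1$, the identity matrix. Let $T$ be the $K$-torus of central units $t$ with $t\bar t=1$ and $\varepsilon(t)=1$. Let $S_m$ be the kernel of $\Det:U_{m,K}\to T$.

Since $n$ is odd, $\bar\chi\neq\chi$ for every non-trivial irreducible $\chi$. So over $K^c$ we have
\begin{equation}\label{split}
U_m=\prod GL_{m\chi(1)},\qquad T=\prod\mathbb G_m,\qquad S_m=\prod SL_{m\chi(1)},
\end{equation}
where the products run over the pairs $\{\chi,\bar\chi\}$ with $\chi\neq1$. If $\p\nmid n$, then $\cG$ is \'etale at $\p$ and $\Lambda_\p$ is a separable algebra. In that case (\ref{split}) holds integrally over an unramified extension of $R_\p$. The three groups are then smooth with connected fibres over $R_\p$, and their torsors over $R_\p$ are trivial by Lang's theorem and Hensel's lemma.

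\begin{lem}\label{glob}
We have $\Det(U_1(K))=T(K)$.
\end{lem}

\begin{proof}
The fibre over a point of $T(K)$ is a torsor under the simply connected semisimple group $S_1$. By the Hasse principle \cite[Theorem 6.6]{PR}, it has a $K$-point if it has a point at each real place $v$. The degrees $\chi(1)$ are odd, so no quaternion algebra occurs in $\Lambda\otimes K_v$. Hence $U_1(K_v)$ is a product of groups $U(a,b)$, $GL_d(\mathbb R)$ and $GL_d(\mathbb C)$, and $\Det$ maps it onto $T(K_v)$.
\end{proof}

The next lemma is the local isometry theorem of \cite[Section 3]{CT}, in the form that we need.

\begin{lem}\label{unit}
Every $B\in\mathrm{PH}(A)$ has a unitary generic resolvent, and every $B_\p$ has a unitary resolvent.
\end{lem}

\begin{proof}
Suppose that $\p\nmid n$. The $U_1$-torsor induced from $X$ along $\cG\to U_1$ has an $R_\p$-point. Writing this point as the class of $(x,r^{-1})$ gives a unitary resolvent $r$.

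For the other cases we use \cite[Theorem 2.1]{BL}. It says that, over a finite-dimensional algebra with involution over a field of characteristic not $2$, a hermitian form which becomes the unit form after an extension of odd degree is the unit form. The isomorphism $B\otimes B\cong B\otimes A$ shows that $(P_B,h)$ becomes the unit form over $B$. An algebra of odd dimension over a field has a residue field of odd degree. Hence $(P_B,h)$ is the unit form over $K$, and over $R/\p$ for $\p\mid n$.

Over $K$, this gives $r$ with $r\bar r=1$. For $\p\mid n$, it gives a resolvent $r$ with $r\bar r\in1+\p\Lambda_\p$. As $\p$ is odd, we may replace this $r$ by $(r\bar r)^{-1/2}r$ and so get $r\bar r=1$. In both cases $\varepsilon(r)=\pm1$, and we change the sign of $r$ if necessary.
\end{proof}

\subsection{Local unitary determinants}
\begin{prop}\label{udet}
Let $\p$ be a maximal ideal of $R$. The group $\Det(U_1(R_\p))$ contains
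\begin{enumerate}
\item $\Det(y\bar y^{-1})$ for every $y\in\Lambda_\p^\times$;
\item $\Det(r)^n$ for every unitary resolvent $r$ over $R_\p$.
\end{enumerate}
\end{prop}

\begin{proof}
Both elements lie in $T(K_\p)\cap\Det(\Lambda_\p^\times)$; for the second, use Lemma \ref{n}. If $\p\nmid n$, they are integral points of $T$, and they lift to $U_1(R_\p)$ because $S_1$-torsors over $R_\p$ are trivial.

Suppose now that $\p\mid n$, so that the residue characteristic $p$ is odd. Let $\cJ$ be the radical of $\Lambda_\p$, and let $\mathrm{nr}$ denote the reduced norm of matrices over $\widetilde\Lambda=\Lambda_\p/\cJ$. This algebra is a product of indecomposable semisimple algebras with involution over finite fields. In a factor of orthogonal type or of the second kind, the reduced norms of the unitary elements are all the central $z$ with $z\bar z=1$. In a factor of symplectic type they all equal $1$. Let $\mathcal N$ be the group of reduced norms of the unitary elements of $\widetilde\Lambda$.

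\smallskip
\noindent\emph{Claim. If $F\in GL_m(\Lambda_\p)$ satisfies $\Det(F)\in T(K_\p)$ and $\mathrm{nr}(F)\in\mathcal N$, then $\Det(F)\in\Det(U_1(R_\p))$.}

\smallskip
The group $1+\cJ$ is pro-$p$, so its elements have unique square roots. If $u\in\Lambda_\p$ lifts a unitary element of $\widetilde\Lambda$, then $(u\bar u)^{-1/2}u$ is a unitary lift. We can therefore choose $u\in\Lambda_\p^\times$ with $u\bar u=1$ and $\mathrm{nr}(u)=\mathrm{nr}(F)$. Put $F'=F\cdot\mathrm{diag}(u^{-1},1,\dots,1)$.

Over a finite field of odd order, $SL_d$ is the commutator subgroup of $GL_d$. So $F'$ is a product of commutators and of an element of $1+M_m(\cJ)$. By row reduction, $\Det(F')=\Det(z)$ for some $z\in1+\cJ$. Let $s=(z\bar z)^{1/2}$. Then $\Det(s)^2=\Det(F')\overline{\Det(F')}=1$. Since $\Det(1+\cJ)$ is pro-$p$, it follows that $\Det(s)=1$.

Thus $v=s^{-1}zu$ satisfies $v\bar v=1$ and $\Det(v)=\Det(F)$. Evaluating at the trivial character gives $\varepsilon(v)=1$. This proves the claim.

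\smallskip
For (1), take $F=y\bar y^{-1}$. Its reduced norm has the form $z/\bar z$, which equals $1$ in the factors of the first kind. So it lies in $\mathcal N$.

For (2), note that $F_2=(r\otimes r)\Delta(r)^{-1}$ is a unitary element of $\Lambda_\p\otimes\Lambda_\p$. Let $F$ be its image in $\mathrm{End}_{R_\p}(\Lambda_\p)\otimes\Lambda_\p\cong M_n(\Lambda_\p)$, where the first factor acts by left multiplication. By Lemma \ref{n}, $\Det(F)=\Det(r)^n$. The element $F$ is unitary for the tensor product of the antipode with the adjoint involution of the unimodular symmetric form (\ref{kappa}). Tensoring with an orthogonal involution does not change the type of any factor of $\widetilde\Lambda$. Hence $\mathrm{nr}(F)\in\mathcal N$, and the claim applies.
\end{proof}

\subsection{The unitary classgroup}
We use the following normalized version of the group introduced in \cite[Section 2.7]{CT}:
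$$\mathrm{CU}(\Lambda)=\frac{T(\mathbb A)}{T(K)\cdot\prod_\p\Det(U_1(R_\p))}.$$
Let $\xi:\mathrm{CU}(\Lambda)\to\Cl(\Lambda)$ be the natural map. Choose the resolvents in (\ref{theta}) to be unitary. Then $\theta=(\theta_\p)$ lies in $U_1(\mathbb A)$. We let $\phi(B)$ be the class of $\Det(\theta)$ in $\mathrm{CU}(\Lambda)$, so that $\xi(\phi(B))=\psi(B)$.

\begin{prop}\label{inj}
The map $\xi$ is injective on the subgroup generated by the classes $\phi(B)$.
\end{prop}

\begin{proof}
The function $\Det(r_0)^n$ is fixed by $\Omega$, so it lies in $T(K)$. By Proposition \ref{udet}(2) we get $\phi(B)^n=1$. The subgroup in question is thus killed by the odd integer $n$.

It remains to see that $\ker\xi$ is killed by $2$, which we do as in \cite[Section 5.4]{CT}. Suppose that $t\in T(\mathbb A)$ equals $a\,\Det(y)$, with $a\in Z^\times$ and $y\in\prod_\p\Lambda_\p^\times$. Then
$$t^2=t\bar t^{-1}=(a\bar a^{-1})\,\Det(y\bar y^{-1}).$$
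This has trivial class, by Proposition \ref{udet}(1).
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{A}}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. Assume (3). By Proposition \ref{inj},
\begin{equation}\label{eqphi}
\phi(B_1)\cdots\phi(B_m)=\phi(B'_1)\cdots\phi(B'_m).
\end{equation}
Using unitary generic resolvents, identify the sums of the $(P_{B_i},h)$ and of the $(P_{B'_i},h)$ with lattices $L$ and $L'$ in the space $\Lambda_K^m$ of row vectors, with its unit form. Then $L_\p=\Lambda_\p^m\Theta_\p$ and $L'_\p=\Lambda_\p^m\Theta'_\p$. Here $\Theta,\Theta'\in U_m(\mathbb A)$ are the diagonal matrices formed from the elements (\ref{theta}).

Put $\mathcal U=\prod_\p U_m(R_\p)$, and embed $U_1$ in $U_m$ as the upper left corner. By (\ref{eqphi}) and Lemma \ref{glob}, there are $u\in\mathcal U$ and $a\in U_m(K)$ such that $\Theta''=u\Theta a$ has the same determinant as $\Theta'$. So $\Theta'=\Theta''s$ with $s\in S_m(\mathbb A)$.

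By (\ref{split}), the group $S_m$ is semisimple and simply connected. Each of its $K$-simple factors is non-compact at a complex place of $K$. By the strong approximation theorem \cite[Theorem 7.12]{PR}, $S_m(K)$ is dense in $S_m(\mathbb A)$. We may therefore write $s=v\gamma$, with $\gamma\in S_m(K)$ and with $v$ in the open subgroup $S_m(\mathbb A)\cap\Theta''^{-1}\mathcal U\Theta''$. Then
$$\Theta'\in\mathcal U\,\Theta''\gamma=\mathcal U\,\Theta\,a\gamma .$$
Hence $L'=L\,a\gamma$. Right multiplication by $a\gamma\in U_m(K)$ is an isometry, and (1) follows from Lemma \ref{res}. \qed

\subsection{Proof of Theorem \ref{B} and Corollary \ref{C}}
Let $m$ be $w(G)$ in case (1), and let it be as stated in case (2). In both cases $e(G^{ab})\mid m$. So $\Det(r_0)^m$ is fixed by $\Omega$ and lies in $Z^\times$. By Theorem \ref{loc}, respectively Theorem \ref{loc2}, we have $\Det(r_\p)^m\in\Det(\Lambda_\p^\times)$ for every $\p$. By (\ref{cl}) and (\ref{theta}), $\psi(B)^m=1$. The corollary follows on taking $B_i=B$ and $B'_i=A$ in Theorem \ref{A}. \qed

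\subsection{Proof of Theorem \ref{E}}
The homomorphism $\rho$ kills all complex conjugations, because $n$ is odd. So $B_K$ is a product of totally real fields, and $B$ is a positive definite $\Z$-lattice for its absolute trace form.

By the theorem of Eichler and Kneser \cite{Kn}, such a lattice has a unique decomposition into indecomposable orthogonal summands. Every orthogonal summand is a sum of some of these. The $\Lambda$-stable orthogonal summands therefore form a finite Boolean algebra. Its atoms give a canonical decomposition, which is orthogonal for $Tr_B$ since the atoms are $R$-stable. The same applies to orthogonal sums of such forms, and the multiplicity of each isometry class of atoms is additive. Comparing multiplicities proves the first assertion.

If $G$ is abelian, then $S_1$ is trivial. The proof of Theorem \ref{A} then works for $m=1$ over any number field. This gives the second assertion, which for $B'=A$ is \cite[Theorem 1.8]{CT}.

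Finally let $\cG$ be constant, so that $\Lambda^c=R^c[G]$. An isometry $P_B\to P_{B'}$ is right multiplication by some $u=\sum_gu_gg\in R^c[G]$ with
$$u\bar u=1,\qquad\rho(\sigma)\sigma(u)=u\rho'(\sigma),$$
where $\rho'$ is the cocycle of $B'$. The second equation shows that the algebraic integers $u_g$ are totally real. The first gives $\sum_gu_g^2=1$. A non-zero $u_g$ thus has all its conjugates in $[-1,1]$, and taking norms shows that it is $\pm1$. Hence $u=\pm g$ for some $g\in G$, and $\rho'=g^{-1}\rho g$. The two \'etale torsors are therefore isomorphic. \qed

\smallskip
In particular, Corollary \ref{C} fails for every non-trivial unramified Galois extension of odd degree of a totally real field.

\begin{example}\label{even}
Let $R=\Z[i]$, $\cG=\mu_2$ and $B=R[t]/(t^2-i)$. Then $\Lambda=R\times R$ and $B$ is free over $\Lambda$. The $(-1)$-eigenlattices of $(B,Tr_B)$ and $(A,Tr_A)$ are $\langle2i\rangle$ and $\langle2\rangle$. A sum of squares in $\Z[i]$ has even imaginary part, so it cannot equal $i$. Hence $(B,Tr_B)^{\perp m}\not\simeq(A,Tr_A)^{\perp m}$ for all $m\geq 1$.
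\end{example}

\section{A family of Hopf orders}

\subsection{The orders}
Let $G$, $M$ and $\omega$ be as in Theorem \ref{D}, with $N>1$. Let $q=e(G)$, and let $\zeta$ be a primitive $q$-th root of unity. Let $K$ be a global or local field containing $\zeta$, and let $e_\eta\in K[M]$ be the idempotents attached to the characters $\eta$ of $M$. Put
\begin{equation}\label{order}
\Lambda=\sum_{\eta}\sum_{g\in G}R\,e_\eta g .
\end{equation}
The group $G$ permutes the $e_\eta$ by conjugation, and $\Delta(e_\eta)=\sum_{\eta'\eta''=\eta}e_{\eta'}\otimes e_{\eta''}$. So $\Lambda$ is a Hopf order in $K[G]$. The associated group scheme $\cG$ contains the diagonalizable model $\mathcal M$ of $M$. The ideal $\mathfrak d=|M|R$ is an even power of $(1-\zeta)R$, so the standing hypothesis of \cite{CT} holds.

Fix an irreducible character $\chi$ of $G$ lying above $\omega$. Its degree $d$ is a power of $p$, and $\chi|_M=d\omega$. As $G$ is a $p$-group, $\chi$ is afforded by monomial matrices over $\Z[\zeta]$. Modulo $1-\zeta$ these give a representation of $G$ over $\mathbb F_p$, which is unitriangular in a suitable basis. Each $e_\eta$ acts on $V_\chi$ as $0$ or $1$. Consequently, for $\p\mid p$:
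\begin{equation}\label{tri}
\text{modulo $1-\zeta$, the ring $\Lambda_\p$ acts by triangular matrices with constant diagonal.}
\end{equation}
In particular, for $u\in\Lambda_\p^\times$, the number $\Det(u)(\chi)$ is a $d$-th power modulo $1-\zeta$.

\subsection{Proof of Theorem \ref{D}}
The case $N=1$ is trivial, so we keep the notation above.

\smallskip
\textbf{Step 1: the field.} We use the classical construction of ideal classes from a norm equation (see \cite{Y}). Choose an odd integer $f>2d$ prime to $p$. By weak approximation, there is a totally real extension $E^+$ of $\Q(\zeta+\zeta^{-1})$ of degree $f$ which is totally ramified above $p$. Then $E=E^+(\zeta)$ is a CM field, totally ramified over $\Q$ at $p$.

Let $\varpi$ be an integer of $E^+$ with valuation $1$ at the prime above $p$. Choose a positive integer $y\equiv-1\pmod p$ which is prime to $\varpi$, and so large that $4y^q-\varpi^2$ is totally positive. Let $a$ be a root of $t^2-\varpi t+y^q$, and put $K=E(a)$.

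Then $K$ is a CM field. Writing $*$ for its complex conjugation, we have $a+a^*=\varpi$ and $aa^*=y^q$. So $a$ and $a^*$ are coprime, and $aR=\mathfrak l^q$ for an ideal $\mathfrak l$ prime to $p$.

The polynomial reduces to $t^2-1$ at the prime of $E$ above $p$, so it splits over the completion. Fix a prime $\p_0\mid p$ of $K$. Then $K_{\p_0}/\Q_p(\zeta)$ is totally ramified of degree $f$, and
$$\overline R:=R_{\p_0}/(1-\zeta)\cong\mathbb F_p[\pi]/(\pi^f).$$
The element $\varpi$ has valuation $2$ at $\p_0$. As $p\nmid f$, the roots of unity of $K_{\p_0}$ form the group $\mu_{p-1}\times\langle\zeta\rangle$. Their images in $\overline R$ therefore lie in $\mathbb F_p$.

\smallskip
\textbf{Step 2: the torsor.} Choose $g\in M$ with $\omega(g)=\zeta^{q/N}$, and write $\eta(g)=\zeta^{j(\eta)}$ with $0\le j(\eta)<q$. Let $\alpha^q=a$. The pair $(\mathfrak l,a)$ defines a $\mu_q$-torsor over $R$ with generic fibre $t^q=a$. Let $B$ be the $\cG$-torsor induced from it along the morphism $\mu_q\to\mathcal M\subset\cG$ which sends $\zeta$ to $g$. Its cocycle is given by $\rho(\sigma)=g^i$ when $\sigma(\alpha)=\zeta^i\alpha$.

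Let $z=(z_\p)$ be a finite id\`ele which generates $\mathfrak l$, with $z_\p=1$ for $\p\mid p$. Then
$$r_0=\sum_\eta\alpha^{j(\eta)}e_\eta,\qquad r_\p=\sum_\eta(\alpha/z_\p)^{j(\eta)}e_\eta$$
are resolvents of $B$. By (\ref{theta}), the $\chi$-component of a representative of $\psi(B)$ is $z^{-dq/N}$.

\smallskip
\textbf{Step 3: the order of $\psi(B)$.} This order is a power of $p$, by Theorem \ref{B}. Suppose that $\psi(B)^{N/p}=1$. By (\ref{cl}), $z^{dq/p}=b\cdot\Det(u)(\chi)$ for some $b\in K^\times$ and $u\in\prod_\p\Lambda_\p^\times$.

Then $bR=\mathfrak l^{dq/p}$, so that $a^d=\epsilon b^p$ with $\epsilon\in R^\times$. By (\ref{tri}), $b$ is the $d$-th power of a unit modulo $(1-\zeta)R$. This ideal is stable under $*$, so the same is true of $b^*$. Since $K$ is a CM field, $\epsilon/\epsilon^*$ is a root of unity. Hence the image of
$$(a/a^*)^d=(\epsilon/\epsilon^*)(b/b^*)^p$$
in $\overline R$ lies in the subring $\mathbb F_p[\pi^{pd}]$.

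On the other hand, in $\overline R$ we have $aa^*=-1$ and $a^2=1+\varpi a$. Therefore
$$(a/a^*)^d=-a^{2d}=-1-(\varpi a)^d .$$
The last term has valuation $2d<f$, and $2d$ is not a multiple of $pd$. This is a contradiction. So $N$ divides the order of $\psi(B)$.

\smallskip
\textbf{Step 4: the two consequences.} Suppose that $G$ has class at most two, and let $\chi$ be any irreducible character. Let $Z(\chi)$ be the subgroup which acts by scalars on $V_\chi$; it contains the central subgroup $[G,G]$. If $g\notin Z(\chi)$, then some conjugate of $g$ acts as a non-trivial scalar multiple of $g$, so $\chi(g)=0$. The values of $\chi$ thus generate the field of $N_\chi$-th roots of unity, where $N_\chi=|Z(\chi)/\ker\chi|$. Hence $w(G)$ is the largest of the $N_\chi$.

For a character $\chi$ attaining this maximum, let $g$ generate $Z(\chi)$ modulo $\ker\chi$. The subgroup $M=\langle g\rangle[G,G]$ is abelian and normal, and it acts on $V_\chi$ through a $G$-invariant character of order $w(G)$. With Theorem \ref{B}, this proves (1).

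For (2), let $V=(\Z/p\Z)^k$, let $I$ be the augmentation ideal of $(\Z/p^k\Z)[V]$, and let $G=I\rtimes V$. Then $G^{ab}=I/I^2\times V$. This group has exponent $p$, because $v\mapsto v-1$ is a homomorphism $V\to I/I^2$ whose image generates $I/I^2$. The element $\sum_{v\in V}v$ lies in $I$, is central in $G$, and has order $p^k$. Take for $M$ the subgroup that it generates, and for $\omega$ a faithful character of $M$. \qed

\subsection{The Swan property}
Let $K$ be a finite extension of $\Q_p$. Conjecture 1.14 of \cite{CT} asserts that, for every Hopf order $\Lambda$ in $K[G]$, extension of scalars $G_0(\Lambda)\to G_0(K[G])$ is an isomorphism. Heller and Reiner \cite{HR} studied the kernel of this map for general orders; in our situation a direct argument is short.

\begin{prop}\label{swan}
Let $p$ be odd, let $G$ be non-abelian of order $p^3$ with centre $M$, and let $K$ be a $p$-adic field containing the $e(G)$-th roots of unity. For the Hopf order $\Lambda$ of (\ref{order}), the map $G_0(\Lambda)\to G_0(K[G])$ is not injective.
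\end{prop}

\begin{proof}
Let $\omega$ be a non-trivial character of $M$. Then $\Lambda_\omega=\Lambda e_\omega$ is a direct factor of $\Lambda$, and it is an order in $M_p(K)$. Let $L$ be a $\Lambda_\omega$-lattice in $K^p$, so that $\mathrm{End}_{\Lambda_\omega}(L)=R$. For a finitely generated $\Lambda_\omega$-module $Y$, choose an injection $i:L^s\to Y$ with finite cokernel. Let $\nu(Y)\in\Z/p\Z$ be the $R$-length of that cokernel, modulo $p$.

Replacing $i$ by $i\circ\gamma$, for a non-singular $\gamma\in M_s(R)$, increases the length by $p$ times the valuation of $\det\gamma$. Any two choices of $i$ agree after such replacements. So $\nu(Y)$ is well defined.

The function $\nu$ is additive on short exact sequences. Indeed, a map from $L^s$ to the quotient lifts to the middle term after multiplication by a power of $p$, and we may then apply the snake lemma. Thus $\nu$ is a homomorphism $G_0(\Lambda_\omega)\to\Z/p\Z$.

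By (\ref{tri}), $\Lambda_\omega$ has a module $Y$ of $R$-length one. Then $\nu(Y)=1$, so $[Y]\neq0$ in $G_0(\Lambda)$, whereas $Y\otimes_RK=0$.
\end{proof}

\end{document}
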